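\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\sca}{\mathcal{S}}
\newcommand{\mca}{\mathcal{M}}
\newcommand{\lca}{\mathcal{L}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Scalar curvature blow-up of homogeneous Ricci flows]{A direct proof of scalar curvature blow-up for homogeneous Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E20, 53C30}

\begin{document}

\begin{abstract}
We give a short proof, without the bracket flow, of Lafuente's theorem that the scalar curvature of a homogeneous Ricci flow diverges at each finite end of its interval of existence.
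\end{abstract}

\maketitle

\section{Introduction}

Let $g(t)$ be a smooth family of Riemannian metrics on a connected manifold $M$, evolving by Hamilton's Ricci flow \cite{Ham82},
\begin{equation}\label{RF}
\frac{\partial}{\partial t}\, g(t) = -2\Rc_{g(t)}.
\end{equation}
One would like to know how little of the curvature has to be bounded for the solution to continue beyond a given finite time.

On a closed manifold, a bound for the Ricci tensor is enough, by a theorem of N.~\v{S}e\v{s}um \cite{Ses}. By work of B.~Wang \cite{Wang} and F.~He \cite{He}, so is a bound for $\int \sup_M|\Rc|\,dt$. As for the scalar curvature, two recent preprints announce that a bound for it suffices on closed four-manifolds \cite{OA4}, but not in high dimensions \cite{OAn}. For homogeneous manifolds, compact or not, R.~Lafuente proved that it suffices in every dimension and in both directions of time.

\begin{theorem}[{\cite[Theorem 1.1]{Laf}}]\label{main}
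Let $g(t)$, $t\in(\alpha,\omega)$, be a maximal solution of \eqref{RF} in which every metric is homogeneous, and let $R(t)$ be the scalar curvature of $g(t)$.
\begin{itemize}
\item[(i)] If $\omega$ is finite, then $\lim_{t\to\omega}R(t)=+\infty$.
\item[(ii)] If $\alpha$ is finite, then $\lim_{t\to\alpha}R(t)=-\infty$.
\end{itemize}
\end{theorem}

The proof in \cite{Laf} encodes homogeneous spaces as Lie brackets, invokes J.~Lauret's theorem \cite{Lau13} that the Ricci flow is equivalent to a flow of brackets with the same interval of existence, and estimates the norm of the bracket. The later extensions to other geometric flows in \cite[Proposition 4.7]{Lau15} and \cite{FLS} also go through bracket flows. Another proof of (i) comes from the curvature estimates of C.~B\"ohm, R.~Lafuente and M.~Simon \cite[Theorem 1]{BLS}. These give much more, but they rest on a gap theorem proved by a $W^{2,p}$ compactness argument.

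In this note we work with the metric itself. Both parts of Theorem \ref{main} follow from the single inequality
\begin{equation}\label{key}
\left(\log\frac{g(t)(v,v)}{g(s)(v,v)}\right)^{2}\leq 2\,(t-s)\bigl(R(t)-R(s)\bigr),
\qquad 0\neq v\in TM.
\end{equation}
It says that while $t$ and $R(t)$ stay bounded, $g(t)$ stays in a compact set of invariant metrics, where the flow is an ODE and so cannot stop. The argument needs no reductive decomposition, no space of brackets or auxiliary flow, no formula for the Ricci tensor of a homogeneous space, and no estimate for the curvature tensor.

The ingredients are not new. Using $R'=2|\Rc|^2$ to control the time integral of the Ricci curvature is Lafuente's idea \cite{Laf}. Comparing metrics through $\log g(t)(v,v)$ goes back to \cite[Lemma 14.2]{Ham82}, and the ODE on invariant metrics is standard \cite{IJ, Lau13}. Our point is that these three fit together directly, with nothing in between.

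We set up the ODE in Section \ref{prelim}, prove \eqref{key} in Section \ref{length}, and deduce the theorem in Section \ref{scalar}. Like \cite{Laf}, we start from the standard fact that one transitive group preserves all the metrics $g(t)$, which is usually drawn from parabolic uniqueness theorems. The optional Section \ref{group} proves this fact by ODE methods, so that Theorem \ref{main} requires no parabolic theory at all.

\section{Preliminaries}\label{prelim}

A metric on $M$ is \emph{homogeneous} if its isometries act transitively. Such a metric is complete, and its scalar curvature and $|\Rm|$ are constant on $M$. We fix a point $o\in M$.

\subsection{The space of invariant metrics}\label{ode}
Let $G$ be a transitive group of diffeomorphisms of $M$, and let $\sca^G$ be the vector space of smooth $G$-invariant symmetric $2$-tensors. Such a tensor is determined by its value at $o$. Hence $\sca^G$ is finite-dimensional, and the $G$-invariant metrics form an open subset $\mca^G\subset\sca^G$.

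The Ricci tensor of a $G$-invariant metric is $G$-invariant, and the resulting map $\Rc:\mca^G\to\sca^G$ is smooth. Indeed, if $h_1,\dots,h_m$ is a basis of $\sca^G$, the formula for the Ricci tensor in a chart shows that its value at $o$ for the metric $\sum x_ih_i$ is a rational function of the $x_i$, with a power of the determinant of the metric as denominator. The $G$-invariant solutions of \eqref{RF} are therefore exactly the integral curves of the smooth vector field $-2\Rc$ on $\mca^G$.

\subsection{Homogeneous Ricci flows}
Every solution as in Theorem \ref{main} is such an integral curve, by the following well-known fact.

\begin{proposition}\label{common}
Let $g(t)$ be a solution of \eqref{RF} on an open interval $I$, with each $g(t)$ homogeneous. Then some transitive group $G$ preserves $g(t)$ for all $t\in I$.
\end{proposition}

\begin{proof}
Two complete solutions on a compact time interval, with bounded curvature, coincide if they agree at one time (see \cite{CZ} for later times and \cite{Kot} for earlier ones). Apply this to $g(t)$ and $\varphi^*g(t)$, where $\varphi$ is any isometry of a fixed $g(t_0)$. The curvature bound holds because $|\Rm|$ is a continuous function of $t$ alone.
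\end{proof}

\section{The length of a vector along a homogeneous Ricci flow}\label{length}

We need only one estimate.

\begin{lemma}\label{estimate}
If a solution of \eqref{RF} has spatially constant scalar curvature $R(t)$, then \eqref{key} holds for all times $s$ and $t$.
\end{lemma}

\begin{proof}
Every Ricci flow satisfies the local identity $\partial_tR=\Delta R+2|\Rc|^2$ (see \cite[\S7]{Ham82}), which here reads
\begin{equation}\label{Rprime}
R'=2|\Rc|^2.
\end{equation}
Put $f(t)=\log g(t)(v,v)$. Then
\[
(f')^2=4\left(\frac{\Rc(v,v)}{g(v,v)}\right)^2\leq 4|\Rc|^2=2R'.
\]
Since \eqref{key} is symmetric in $s$ and $t$, we may take $s\leq t$, and the Cauchy--Schwarz inequality gives
\[
\bigl(f(t)-f(s)\bigr)^2\leq (t-s)\int_s^t (f')^2\leq 2\,(t-s)\bigl(R(t)-R(s)\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The constant $2$ is optimal. The left-invariant metrics
$g(t)=e^{2z}dx^2+e^{-2z}dy^2+(1+4t)\,dz^2$ on $\mathrm{Sol}$ have $\Rc=-2\,dz^2$, so they solve \eqref{RF}, and $R(t)=-2/(1+4t)$. For $s=0$ and $v=\partial_z$ the two sides of \eqref{key} are $\log^2(1+4t)$ and $16t^2/(1+4t)$, whose ratio tends to $1$ as $t\to0$.
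\end{remark}

\section{Scalar curvature at the ends of the interval of existence}\label{scalar}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{prelim}, $g(t)$ is an integral curve of a smooth vector field on some $\mca^G$. Fix $s\in(\alpha,\omega)$, let $T\in\{\alpha,\omega\}$ be finite, and suppose that $R$ is bounded between $s$ and $T$. By Lemma \ref{estimate} there is a constant $C\geq 1$ such that, for all $t$ between $s$ and $T$, the metric $g(t)$ lies in
\[
\{h\in\sca^G:\ C^{-1}g(s)\leq h\leq C\,g(s)\}.
\]
This set is closed and bounded in $\sca^G$ and consists of metrics, so it is a compact subset of $\mca^G$. An integral curve that stays in a compact set up to a finite time extends beyond that time, which contradicts maximality.

Hence $R(t)$ is unbounded as $t\to T$. It is non-decreasing by \eqref{Rprime}, so it tends to $+\infty$ if $T=\omega$ and to $-\infty$ if $T=\alpha$.
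\end{proof}

\begin{remark}
The extension found in the proof is $G$-invariant. So the theorem holds whether maximality is understood among homogeneous solutions, among complete solutions of bounded curvature, or among all smooth solutions.
\end{remark}

\section{The transitive group without parabolic theory}\label{group}

The proof of Theorem \ref{main} is complete. Its only appeal to parabolic equations was the use of \cite{CZ, Kot} in Proposition \ref{common}, and even that is unnecessary when the flow is given as a curve of $G$-invariant metrics. We now remove it in general.

We use B.~Kostant's description of Killing fields \cite{Kos}. Write $\Rm(Y,X)=[\nabla_Y,\nabla_X]-\nabla_{[Y,X]}$. A Killing field $X$ satisfies $\nabla_Y(\nabla X)=\Rm(Y,X)$, so $(X,\nabla X)$ is parallel for the connection
\[
D_Y(X,A)=\bigl(\nabla_YX-AY,\ \nabla_YA-\Rm(Y,X)\bigr)
\]
on $E=TM\oplus\End(TM)$. Conversely, if $(X,A)$ is $D$-parallel, then $A=\nabla X$ and the symmetric part of $A$ is $\nabla$-parallel. Thus $X$ is Killing as soon as $A$ is skew-symmetric at $o$.

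\begin{proof}[Second proof of Proposition \ref{common}]
Let $\ggo_t$ be the space of Killing fields of $g(t)$. Their flows generate the identity component $G_t$ of the isometry group, which is transitive because $M$ is connected. It is enough to show that $\ggo_t$ does not depend on $t$. Let $d$ be the least value of $\dim\ggo_t$, and let $U\subset I$ be the set of times at which it is attained.

\smallskip
\emph{The set $U$ is open, and $\ggo_t$ varies smoothly on it.}
By the description above, $X\mapsto(X,\nabla X)_o$ identifies $\ggo_t$ with the space $W_t$ of those $(v,A)\in E_o$ for which $A$ is $g(t)$-skew and which are fixed by the parallel transport of $D=D^{g(t)}$ around every loop at $o$. These conditions are linear equations on $E_o$, each with coefficients smooth in $t$. Given $t_0\in U$, choose $\dim E_o-d$ of them that are independent at $t_0$. For $t$ near $t_0$ they remain independent, and so define a $d$-dimensional space containing $W_t$. By the minimality of $d$, this space is $W_t$. Hence $U$ is open and $W_t$ has a smooth basis near $t_0$. Parallel transport turns it into a basis $X_1(t),\dots,X_d(t)$ of $\ggo_t$ that is smooth in space and time.

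\smallskip
\emph{The space $\ggo_t$ is locally constant on $U$.}
Differentiate $\lca_{X_i}g=0$ in $t$. Since Killing fields preserve the Ricci tensor, we get
\[
\lca_{\partial_tX_i}\,g=2\,\lca_{X_i}\Rc=0.
\]
Therefore $\partial_tX_i=\sum_jc_{ij}(t)X_j$, and the $c_{ij}$ are smooth because the $1$-jets of the $X_j$ at $o$ are independent. Solving this linear ODE expresses each $X_i(t)$ as a linear combination of the $X_j(t_0)$, so $\ggo_t=\ggo_{t_0}$ for $t$ near $t_0$.

\smallskip
\emph{The set $U$ is all of $I$.}
Let $J$ be a component of $U$, and let $G$ be the common value of $G_t$ for $t\in J$. Suppose that $J$ has an endpoint $b\in I$, so that $b\notin U$. By continuity, $G\subset G_b$. Let $h(t)$ be the integral curve of $-2\Rc$ in $\mca^{G_b}\subset\mca^G$ with $h(b)=g(b)$. Both $h$ and $g|_{J\cup\{b\}}$ are integral curves in $\mca^G$, so by ODE uniqueness they agree at all $t\in J$ near $b$. For such $t$ we get $\ggo_b\subset\ggo_t$, hence $b\in U$, a contradiction. Thus $J=I$.
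\end{proof}

\end{document}
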